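\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{condition}{Condition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\bC}{\mathbf C}
\newcommand{\bL}{\mathbf L}
\newcommand{\bP}{\mathbf P}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}

\title{A Short Proof of Index Stability\\ for Unbounded Nonlocal Elliptic Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

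\begin{document}
\maketitle

\begin{abstract}
An elliptic equation of order $2m$ with nonlocal boundary conditions in a
bounded plane domain $G$ defines an unbounded Fredholm operator in $L_2(G)$,
acting on generalized solutions from $W_2^m(G)$. P.~Gurevich proved that its
index is changed neither by lower-order terms in the equation nor by nonlocal
terms that vanish to a certain order at the conjugation points. Both theorems
are derived here from one algebraic formula for the index, without any
perturbation theory for unbounded operators. The second theorem is obtained
under a weaker vanishing condition.
\end{abstract}

\section*{Introduction}

Boundary conditions that relate the values of the unknown function at
different points occur in the work of T.~Carleman~\cite{Car} and of
A.~V.~Bitsadze and A.~A.~Samarskii~\cite{BS}. When the curves carrying the
nonlocal terms reach the boundary, solutions may be singular at the
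conjugation points, where the boundary conditions are joined.
A.~L.~Skubachevskii~\cite{Sk86,Sk90} built a Fredholm theory of such problems
in the weighted spaces of V.~A.~Kondrat'ev~\cite{Ko} and studied the stability
of the index of the resulting bounded operators~\cite{Sk91}. A later account
of the subject is~\cite{G12}.

We are concerned with the unbounded operator $\bP$ in $L_2(G)$ that acts on
generalized solutions of the problem $\bA u=f$, $\bB u=0$. P.~Gurevich showed
that $\bP$ is Fredholm~\cite{G05} and proved two theorems on its
index~\cite[Theorems~2.1 and~3.1]{G06}. The index does not depend on the
lower-order terms of $\bA$, and it is preserved when nonlocal terms vanishing
to a certain order at the conjugation points are added to $\bB$. Without the
vanishing, it may jump~\cite{G07}.

Both perturbations can move the domain of $\bP$. The proofs in~\cite{G06},
which are the only ones we know, deal with this in two different ways. For the
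first theorem, a chain of graph-norm estimates leads to a relatively compact
perturbation of an auxiliary operator. For the second, one bounds the gap
between two graphs. This takes parameter-uniform estimates in two weighted
spaces, a weighted extension theorem, and the solution of an auxiliary
nonlocal problem.

Our observation is that the domain stops moving once nonhomogeneous data are
allowed. Let $X$ consist of all $u\in W_2^m(G)$ whose data $(\bA u,\bB u)$ lie
in a suitable weighted space $H_a^0(G)\times\cT_a$. Let $E$ be the part of $X$
contained in $H_a^{2m}(G)$; on $E$, the problem defines a bounded Fredholm
operator $\bL$. A count of dimensions gives
\[
 \ind\bP=\ind\bL+\dim X/E+\dim\cT_a/\bB(X).
\]
Neither perturbation changes the sets $X$, $E$, and $\bB(X)$, and $\ind\bL$
is a homotopy invariant. This proves both theorems. The space $X$ is never
given a norm, so no estimates in terms of graphs are needed.

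Apart from textbook facts on Sobolev spaces, local elliptic problems, and
bounded Fredholm operators, we use only the Fredholm theorem in weighted
spaces (Theorem~\ref{thW}), on which~\cite{G06} also rests. Several steps,
although proved below, follow earlier work. The passage from $L_2(G)$ to
$H_a^0(G)$ comes from~\cite[Lemma~2.1]{G06}. Lemmas~\ref{lReg} and~\ref{lC}
are qualitative variants of Lemmas~2.3 and~3.1 in~\cite{G06}, and the two-step
treatment of supports in Lemma~\ref{lOnto} follows Lemma~3.4 there. Dyadic
scaling goes back to~\cite{Ko}; we apply it to nonlocal terms as
in~\cite{G05}. Comparing homogeneous and nonhomogeneous boundary conditions
is a standard device (see, e.g.,~\cite[Appendix~A]{BB}), used for a particular
nonlocal problem in~\cite{G07}. What we add is the invariant space $X$, the
above formula, and a density argument that replaces the extension theorem.

\section{Nonlocal Problems in Bounded Plane Domains}

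\subsection{Statement of the problem}

Our setting is that of~\cite{G06}. The boundary of a bounded domain
$G\subset\mathbb R^2$ is divided by a finite set $\cK$ into open
$C^\infty$-arcs $\Gamma_1,\dots,\Gamma_N$. We write $\cO_\delta(\cdot)$ for
$\delta$-neighborhoods and put $\rho(y)=\dist(y,\cK)$. For some
$\varepsilon_1>0$, the disks $\cO_{\varepsilon_1}(g)$, $g\in\cK$, have
disjoint closures, and in each of them $G$ is an angle $|\omega|<\omega_g$.
Here $0<\omega_g<\pi$, and $(r,\omega)$ are polar coordinates centered at $g$.

Let $W^k=W_2^k$, and let $H_a^k(G)$ be the space of functions with finite norm
\[
 \|u\|_{H_a^k(G)}=\Big(\sum_{|\alpha|\le k}
 \|\rho^{a+|\alpha|-k}D^\alpha u\|_{L_2(G)}^2\Big)^{1/2}.
\]
This space grows with $a$, and smooth functions vanishing near $\cK$ are dense
in it. For $k\ge1$, the traces of $W^k(G)$ and $H_a^k(G)$ on $\Gamma_i$, with
the quotient norms, form the spaces $W^{k-1/2}(\Gamma_i)$ and
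$H_a^{k-1/2}(\Gamma_i)$.

Let $\bA$ and $B_{i\mu s}$ ($1\le i\le N$, $1\le\mu\le m$, $0\le s\le S_i$) be
differential operators with smooth complex coefficients, of orders $2m$ and
$m_{i\mu}\le m-1$. Put
\[
 \bB^0_{i\mu}u=(B_{i\mu0}u)|_{\Gamma_i},\qquad k_{i\mu}=2m-m_{i\mu},\qquad
 \cT_a=\prod_{i,\mu}H_a^{k_{i\mu}-1/2}(\Gamma_i).
\]
When the subscripts $i,\mu$ are omitted, the whole collection is meant.

\begin{condition}\label{cEll}
$\bA$ is properly elliptic in $\overline G$, and on each $\overline{\Gamma_i}$
the system $\{\bB^0_{i\mu}\}_{\mu=1}^m$ satisfies the covering (Lopatinskii)
condition with respect to $\bA$.
\end{condition}

The nonlocal terms near $\cK$ involve a number
$\varepsilon\in(0,\varepsilon_1]$ and maps $\Omega_{is}$, $1\le s\le S_i$.

\begin{condition}\label{cMaps}
For each end point $g$ of $\Gamma_i$, the map $\Omega_{is}$ acts on
$\cO_\varepsilon(g)$ as a composition of a shift, a rotation, and a homothety.
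It takes $g$ to a point $g'\in\cK$, and it takes the segment
$\Gamma_i\cap\cO_\varepsilon(g)$ into $G\cap\cO_{\varepsilon_1}(g')$.
\end{condition}

Let $\zeta\in C_0^\infty(\cO_\varepsilon(\cK))$ equal $1$ near $\cK$, with
support so small that each $\zeta\circ\Omega_{is}$ is compactly supported in
these disks $\cO_\varepsilon(g)$. Set
\begin{equation}\label{eqB1}
 \bB^1_{i\mu}u=\sum_{s=1}^{S_i}\big(B_{i\mu s}(\zeta u)\big)\circ\Omega_{is}
 \quad\text{on }\Gamma_i\cap\cO_\varepsilon(\cK),
\end{equation}
and $\bB^1_{i\mu}u=0$ on the rest of $\Gamma_i$. The images of the segments
lie on rays strictly inside the angles. The weighted spaces are preserved by
the maps $\Omega_{is}$ and by cutoff functions depending on $\omega$. Hence,
for any $b\in\mathbb R$,
\begin{equation}\label{eqSect}
\begin{gathered}
 \bB^1u\in\cT_b\quad\text{if $u$ has finite $H_b^{2m}$-norm in every sector}\\
 \{r<\varepsilon,\ |\omega|<\omega'\},\qquad \omega'<\omega_g,\quad g\in\cK.
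\end{gathered}
\end{equation}

The remaining nonlocal terms are linear operators $\bB^2_{i\mu}$ subject to
the next condition, in which $G_d=\{y\in G:\dist(y,\partial G)>d\}$.

\begin{condition}\label{cFar}
For some $\varkappa_1>\varkappa_2>0$, $d>0$, and $c>0$,
\begin{align}
 \|\bB^2_{i\mu}u\|_{W^{k_{i\mu}-1/2}(\Gamma_i)}
 &\le c\|u\|_{W^{2m}(G\setminus\overline{\cO_{\varkappa_1}(\cK)})},
 \label{eqFar1}\\
 \|\bB^2_{i\mu}u\|_{W^{k_{i\mu}-1/2}
 (\Gamma_i\setminus\overline{\cO_{\varkappa_2}(\cK)})}
 &\le c\|u\|_{W^{2m}(G_d)}.\label{eqFar2}
\end{align}
\end{condition}

Conditions~\ref{cEll}--\ref{cFar} are in force from now on. Put
$\bB=\bB^0+\bB^1+\bB^2$, and let $V$ be the set of $u\in W^m(G)$ that are of
class $W^{2m}$ outside every neighborhood of $\cK$. The operator $\bP$ in
$L_2(G)$ associated with the pair $(\bA,\bB)$ is
\[
 \bP u=\bA u,\qquad
 \mathrm D(\bP)=\{u\in V:\ \bA u\in L_2(G),\ \bB u=0\}.
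\]
For any linear map, $\cR(\cdot)$ denotes its range, and
$\ind=\dim\ker-\dim\coker$ when both dimensions are finite.

\begin{remark}
In~\cite{G06}, the domain is written with $W^m(G)$ in place of $V$. This gives
the same operator~\cite[Lemma~2.1]{G05}. Indeed, a solution $u\in W^m(G)$ is
locally $W^{2m}$ inside $G$. By~\eqref{eqFar2}, the data
$\bB^0u=-\bB^1u-\bB^2u$ are then locally $W^{k_{i\mu}-1/2}$ outside
$\overline{\cO_{\varkappa_2}(\cK)}$. Boundary regularity for the local problem
$(\bA,\bB^0)$ (see~\cite[Ch.~2]{LM}) makes the right-hand side
of~\eqref{eqFar1} finite, and a second application of it gives $u\in V$.
\end{remark}

\subsection{Nonlocal problems in weighted spaces}

The \emph{model problem} is posed in the infinite angles $|\omega|<\omega_g$,
$g\in\cK$. It is obtained by dropping $\bB^2$, setting $\zeta=1$, and
replacing $\bA$ and $B_{i\mu s}$ by their principal parts, with coefficients
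frozen at the vertices. A number $\lambda\in\mathbb C$ is an \emph{eigenvalue}
if the homogeneous model problem has a nonzero solution
$\{r^{i\lambda}\varphi_g(\omega)\}_{g\in\cK}$. We call $a>0$ \emph{admissible}
if no eigenvalue has imaginary part $a+1-2m$.

\begin{theorem}[{\cite[Lemma~2.1]{Sk90}, \cite[Theorem~6.1]{G04}}]\label{thW}
The eigenvalues form a discrete set, so all but countably many $a>0$ are
admissible. For admissible $a$, there is a finite-dimensional space
$\mathcal F$ of boundary data such that
\[
 \{\bA,\bB\}:H_a^{2m}(G)\to H_a^0(G)\times(\cT_a\dotplus\mathcal F)
\]
is a bounded Fredholm operator.
\end{theorem}

Restricting this operator to the preimage of $H_a^0(G)\times\cT_a$, which is a
closed subspace, we obtain the bounded Fredholm operator
\begin{equation}\label{eqL}
 \bL=\{\bA,\bB\}:E\to H_a^0(G)\times\cT_a,\qquad
 E=\{u\in H_a^{2m}(G):\ \bB u\in\cT_a\}.
\end{equation}

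\section{Perturbations of the Equation}

\subsection{Formulation of the result. The space $X$}

Let $A'$ be a differential operator of order at most $2m-1$ with coefficients
in $C^\infty(\mathbb R^2)$, and let $\bP'$ be associated with the pair
$(\bA+A',\bB)$.

\begin{theorem}\label{thA}
Under Conditions~\ref{cEll}--\ref{cFar}, $\ind\bP'=\ind\bP$.
\end{theorem}

For the rest of the paper, fix an admissible $a$ with $m-1<a<m$, and set
\begin{equation}\label{eqX}
 X=\{u\in V:\ \bA u\in H_a^0(G),\ \bB u\in\cT_a\}.
\end{equation}
Since $a<m$, we have $H_a^{2m}(G)\subset V$, and so $E\subset X$. The
inequality $a>m-1$ yields an inclusion in the other direction.

\begin{lemma}\label{lReg}
$X\subset H_{a+1}^{2m}(G)+C^\infty(\overline G)$.
\end{lemma}

\begin{proof}
1. Let $u\in X$ and $b=a+1>m$. By Lemma~\ref{lTaylor}, $u=p+v$ with
$p\in C^\infty(\overline G)$ and $v\in H^m_{b-m}(G)$. Then $v\in V$ and
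$\bA v\in H_b^0(G)$. We must show that $v$ has finite $H_b^{2m}$-norm near
each $g\in\cK$.

Take $g$ as the origin and put
\begin{equation}\label{eqPi}
 \Pi=\{1<r<2,\ |\omega|<\omega_g\},\qquad
 \Pi'=\{1/2<r<4,\ |\omega|<\omega_g\}.
\end{equation}
Let $\tau$ run over the sufficiently small numbers $2^{-n}$, and write
$w_\tau(x)=w(\tau x)$. A function $w$ of class $W^k$ away from $g$ has finite
$H_\beta^k$-norm near $g$ if and only if
\begin{equation}\label{eqDyad}
 \big\{\tau^{\beta-k+1}\|w_\tau\|_{W^k(\Pi)}\big\}_\tau\in\ell_2,
\end{equation}
and the same holds with $\Pi'$ in place of $\Pi$. In the variable $x=y/\tau$,
the operators $\tau^{2m}\bA$ and $\tau^{m_{i\mu}}B_{i\mu0}$ tend to their
principal parts at $g$ as $\tau\to0$, the coefficients converging in
$C^\infty(\overline{\Pi'})$. Thus the local estimates of Lemma~\ref{lLocal}
hold for them with constants independent of $\tau$.

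2. For $\omega'<\omega_g$, the interior estimate reads
\[
 \|v_\tau\|_{W^{2m}(\Pi\cap\{|\omega|<\omega'\})}\le
 c\big(\tau^{2m}\|(\bA v)_\tau\|_{L_2(\Pi')}+\|v_\tau\|_{W^m(\Pi')}\big).
\]
By~\eqref{eqDyad}, the right-hand side multiplied by $\tau^{b-2m+1}$ is in
$\ell_2$. So $v$ has finite $H_b^{2m}$-norm in all the sectors
in~\eqref{eqSect}, and therefore $\bB^1v\in\cT_b$.

3. In the identity
\[
 \bB^0v=\big[\bB u-\bB^1v\big]-\big[\bB^2u+(\bB^0+\bB^1)p\big],
\]
the first bracket belongs to $\cT_b$. The components of the second are traces
of functions from $W^{k_{i\mu}}(G)$, to which Lemma~\ref{lTaylor} applies.
Hence $\bB^0_{i\mu}v=(h_{i\mu}+q_{i\mu})|_{\Gamma_i}$ near $g$, where
$h_{i\mu}\in H_b^{k_{i\mu}}(G)$ and $q_{i\mu}$ is a polynomial of degree at
most $2m$. Estimate~\eqref{eqLocal} allows us to discard these polynomials:
\[
 \|v_\tau\|_{W^{2m}(\Pi)}\le c\Big(\tau^{2m}\|(\bA v)_\tau\|_{L_2(\Pi')}
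 +\sum_{i,\mu}\tau^{m_{i\mu}}\|(h_{i\mu})_\tau\|_{W^{k_{i\mu}}(\Pi')}
 +\|v_\tau\|_{W^m(\Pi')}\Big).
\]
Again the right-hand side multiplied by $\tau^{b-2m+1}$ is in $\ell_2$,
and~\eqref{eqDyad} completes the proof.
\end{proof}

\subsection{A formula for the index}

\begin{lemma}\label{lInd}
All terms in the following equality are finite, and
\begin{equation}\label{eqInd}
 \ind\bP=\ind\bL+\dim X/E+\dim\cT_a/\bB(X).
\end{equation}
\end{lemma}

\begin{proof}
Let $\bQ:\{u\in X:\bB u=0\}\to H_a^0(G)$ be the restriction of $\bA$. Since
$L_2(G)\subset H_a^0(G)$, we have
\[
 \ker\bP=\ker\bQ,\qquad \cR(\bP)=L_2(G)\cap\cR(\bQ).
\]
By Lemma~\ref{lReg}, $\ker\bQ\subset H_\beta^{2m}(G)$ for all $\beta>2m$.
Theorem~\ref{thW} with an admissible $\beta>2m$ shows that this kernel is
finite-dimensional. Lemma~\ref{lAlg} now gives~\eqref{eqInd} with $\bQ$ in
place of $\bP$.

The subspace $L_2(G)+\cR(\bQ)$ is dense in $H_a^0(G)$. It is also closed,
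because it contains the closed subspace $\{f:(f,0)\in\cR(\bL)\}$ of finite
codimension. So it equals $H_a^0(G)$, and
$L_2(G)/\cR(\bP)\cong H_a^0(G)/\cR(\bQ)$. Thus $\ind\bP=\ind\bQ$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thA}]
The pairs $(\bA+tA',\bB)$, $0\le t\le1$, have the same model problem and the
same space $E$. Their operators~\eqref{eqL} therefore form a norm-continuous
family of Fredholm operators and have the same index.

Let $X'$ be the space~\eqref{eqX} for $(\bA+A',\bB)$. By the definition of the
weighted norms, $A'$ maps $H_{a+1}^{2m}(G)+C^\infty(\overline G)$ into
$H_a^0(G)$. Lemma~\ref{lReg}, applied to each of the two pairs, gives
$X\subset X'$ and $X'\subset X$. Hence each term on the right
of~\eqref{eqInd} is the same for $\bP$ and $\bP'$.
\end{proof}

\section{Perturbations of the Nonlocal Conditions}

\subsection{Formulation of the result}

Let $\bC=\bC^1+\bC^2$. Here $\bC^1$ is defined as in~\eqref{eqB1}, from maps
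$\Omega'_{is}$ with the same properties as $\Omega_{is}$ and from operators
\[
 C_{i\mu s}=\sum_{|\alpha|\le m_{i\mu}}c_{i\mu s\alpha}(y)D^\alpha,\qquad
 c_{i\mu s\alpha}\in C^\infty(\mathbb R^2),\quad 1\le s\le S_i',
\]
while $\bC^2$ satisfies Condition~\ref{cFar}. As in~\cite[Sec.~3]{G06}, we
consider the operators $\bP_t$ associated with the pairs $(\bA,\bB_t)$, where
\[
 \bB_t=\bB^0+\bB^1+t\bC,\qquad t\in\mathbb C.
\]

\begin{condition}\label{cNorm}
Each system $\{\bB^0_{i\mu}\}_{\mu=1}^m$ is normal: its operators have
distinct orders, and $\overline{\Gamma_i}$ is noncharacteristic for each of
them.
\end{condition}

\begin{condition}\label{cC1}
If $g$ is an end point of $\Gamma_i$, then
$(D^\sigma c_{i\mu s\alpha})(\Omega'_{is}(g))=0$ for $|\sigma|<m-m_{i\mu}$.
\end{condition}

\begin{condition}\label{cC2}
For all $u\in W^{2m}(G\setminus\overline{\cO_{\varkappa_1}(\cK)})$, the
tangential derivatives of $\bC^2_{i\mu}u$ of orders $0,\dots,m-m_{i\mu}-1$
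vanish at both end points of $\Gamma_i$.
\end{condition}

\begin{theorem}\label{thB}
Under Conditions~\ref{cEll}--\ref{cFar} and~\ref{cNorm}--\ref{cC2}, the index
of $\bP_t$ is the same for all $t\in\mathbb C$.
\end{theorem}

\begin{remark}
Condition~3.2 in~\cite{G06} asks for more, namely vanishing for
$|\sigma|<m-m_{i\mu}+|\alpha|$. It is written there at the end points of
$\Gamma_i$, and the set of end points is described as being mapped to itself.
If $\Omega'_{is}$ takes an end point to some other point of $\cK$, the
condition is to be read at that point, where the coefficient is evaluated.
This is how it is used in~\cite[Lemma~3.1]{G06}.
\end{remark}

\subsection{The ranges of the boundary operators}

By Condition~\ref{cC1} with $\sigma=0$, all the pairs $(\bA,\bB_t)$ have the
same model problem, so $a$ is admissible for each of them. Denote the
corresponding objects~\eqref{eqL} and~\eqref{eqX} by $\bL_t$, $E_t$, and
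$X_t$.

\begin{lemma}\label{lC}
$\bC$ maps $H_{a+1}^{2m}(G)+C^\infty(\overline G)$ into $\cT_a$.
\end{lemma}

\begin{proof}
Let $u=v+p$ with $v\in H_{a+1}^{2m}(G)$ and $p\in C^\infty(\overline G)$, and
put $k=k_{i\mu}$. For $|\alpha|\le m_{i\mu}$, we have
$D^\alpha(\zeta v)\in H^k_{a+1}(G)$. Near a vertex, multiplication by a smooth
function vanishing at that vertex takes $H_{a+1}^k$ to $H_a^k$, by the Leibniz
rule. Hence $\bC^1v\in\cT_a$.

The remaining part $\psi=\bC^1_{i\mu}p+\bC^2_{i\mu}u$ lies in
$W^{k-1/2}(\Gamma_i)$, and its derivatives of orders less than
$m-m_{i\mu}=k-m$ vanish at the end points. Place an end point at the origin,
with $\Gamma_i$ along the $y_1$-axis. By Lemma~\ref{lTaylor}, near the origin
$\psi$ differs from the trace of a function in $H_a^k(G)$ by its Taylor
polynomial. This polynomial contains only powers $y_1^j$ with $j\ge k-m$. They
have finite $H_a^k$-norm near the origin, since $a+j-k\ge a-m>-1$. Thus
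$\psi\in H_a^{k-1/2}(\Gamma_i)$.
\end{proof}

\begin{lemma}\label{lOnto}
For every $t$, we have $E_t=H_a^{2m}(G)$ and $\bB_t(E_t)=\cT_a$.
\end{lemma}

\begin{proof}
1. The first equality follows from~\eqref{eqSect} and Lemma~\ref{lC}. Since
$\bL_t$ is Fredholm, the range $M$ of the bounded operator
$\bB_t:E_t\to\cT_a$ has finite codimension and is therefore closed. It
suffices to show that $M$ contains the dense set
$\mathcal D=\prod_{i,\mu}C_0^\infty(\Gamma_i)$.

2. Let $\varphi\in\mathcal D$, and let $n$ be the normal coordinate near
$\supp\varphi$. By Condition~\ref{cNorm}, the orders $m_{i\mu}$ on each arc
are $0,\dots,m-1$, and $\bB^0w=\varphi$ is a triangular system for the traces
$\psi_j$ of $\partial_n^jw$, $0\le j<m$. Its solution is smooth and supported
in $\supp\varphi$. Put
\[
 w=\eta(n)\sum_{j<m}\psi_j\,n^j/j!,
\]
where $\eta$ is a cutoff function equal to $1$ near $0$. The closed segments
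on which $\bB^1$ and $\bC^1$ evaluate their argument meet $\partial G$ only in
$\cK$. So, if $\supp\eta$ is small enough, $\supp w$ avoids these segments,
$\cK$, and $\overline{G_d}$. Then $w\in E_t$ and, by~\eqref{eqFar2},
\begin{equation}\label{eqLift}
 \varphi+t\bC^2w=\bB_tw\in M,\qquad
 \supp\bC^2w\subset\overline{\cO_{\varkappa_2}(\cK)}.
\end{equation}

3. If $\supp\varphi\subset\cO_{\varkappa_1}(\cK)$, we can also arrange that
$\supp w\subset\cO_{\varkappa_1}(\cK)$. Then $\bC^2w=0$ by~\eqref{eqFar1}, and
$\varphi\in M$. Choose $\chi\in C_0^\infty(\cO_{\varkappa_1}(\cK))$ equal to
$1$ on $\overline{\cO_{\varkappa_2}(\cK)}$. We have just seen that
$\chi\mathcal D\subset M$, and so $\chi\cT_a\subset M$ by density. For an
arbitrary $\varphi\in\mathcal D$, it follows that $\bC^2w=\chi\bC^2w\in M$,
and~\eqref{eqLift} gives $\varphi\in M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thB}]
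By Lemmas~\ref{lReg} and~\ref{lC}, $\bC(X_t)\subset\cT_a$. Hence
$X_t\subset X_{t'}$ for all $t$ and $t'$, that is, $X_t=X_0$. By
Lemma~\ref{lOnto}, formula~\eqref{eqInd} becomes
\[
 \ind\bP_t=\ind\bL_t+\dim X_0/H_a^{2m}(G).
\]
The bounded Fredholm operators $\bL_t=\bL_0+t(\bL_1-\bL_0)$ act between fixed
spaces and depend continuously on $t$, so their index is constant.
\end{proof}

\begin{remark}
The absence of a general term $\bB^2$ from $\bB_t$, here and in~\cite{G06}, is
essential. Let $\bA=\Delta$ in a square with center $z_1$, let $z_0$ be the
midpoint of a side, and impose the condition
\[
 u|_{\partial G}+u(z_0)\varphi+t\,u(z_1)\psi=0.
\]
Here $\varphi$ is supported near one vertex, is smooth on each closed side,
and jumps at that vertex, while $\psi$ is smooth, supported near $z_0$, and
$\psi(z_0)=1$. Both nonlocal terms satisfy Condition~\ref{cFar}, and the
second satisfies Condition~\ref{cC2}. The trace of a function from $W^1(G)$
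cannot jump, so $u(z_0)=0$. Evaluating at $z_0$, we see that the boundary
condition is equivalent to $u|_{\partial G}=0$, $t\,u(z_1)=0$. The index is
therefore $0$ for $t=0$ and $-1$ for $t\ne0$.
\end{remark}

\appendix
\section{Appendix}

\subsection{Two facts on Sobolev spaces}

The first lemma is classical (cf.~\cite[Sec.~4]{Ko}).

\begin{lemma}\label{lTaylor}
Let $u\in W^k(G)$, $k\ge1$. Let $p\in C^\infty(\overline G)$ coincide near
each $g\in\cK$ with the Taylor polynomial of $u$ at $g$ of degree $k-2$
($p=0$ if $k=1$). Then $u-p\in H_\delta^k(G)$ for all $\delta>0$.
\end{lemma}

\begin{proof}
Put $v=u-p$. We need $\rho^{\delta+|\alpha|-k}D^\alpha v\in L_2(G)$, which is
clear for $|\alpha|=k$. For $|\alpha|=k-1$, use H\"older's inequality:
$D^\alpha v$ lies in every $L_q$ with $q<\infty$, and $\rho^{\delta-1}$ lies
in some $L_q$ with $q>2$. For $|\alpha|\le k-2$, the embedding
$W^k\subset C^{k-2,\theta}$, $0<\theta<1$, and Taylor's formula give
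$\rho^{\delta+|\alpha|-k}|D^\alpha v|\le c\rho^{\delta+\theta-2}$. This is in
$L_2(G)$ if $\theta>1-\delta$.
\end{proof}

Let $\Pi$ and $\Pi'$ be as in~\eqref{eqPi}, and let $\gamma_1,\gamma_2$ be the
straight sides of $\Pi'$.

\begin{lemma}\label{lLocal}
Let $A$ be properly elliptic of order $2m$ in $\overline{\Pi'}$, and let
operators $\{B_{j\mu}\}_{\mu=1}^m$ of orders $m_{j\mu}\le m-1$ cover $A$ on
$\overline{\gamma_j}$, $j=1,2$. Then
\begin{equation}\label{eqLocal}
 \|w\|_{W^{2m}(\Pi)}\le c\Big(\|Aw\|_{L_2(\Pi')}
 +\sum_{j,\mu}\|B_{j\mu}w-q_{j\mu}\|_{W^{2m-m_{j\mu}-1/2}(\gamma_j)}
 +\|w\|_{W^m(\Pi')}\Big)
\end{equation}
for all $w\in W^{2m}(\Pi')$ and all polynomials $q_{j\mu}$ of degree at most
$2m$. The sum can be omitted if $\Pi$ is replaced by
$\Pi\cap\{|\omega|<\omega'\}$ with a fixed $\omega'<\omega_g$. The constants
are uniform under small changes of the coefficients in
$C^\infty(\overline{\Pi'})$.
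\end{lemma}

\begin{proof}
For $q_{j\mu}=0$, these are the standard boundary and interior
estimates~\cite[Sec.~15]{ADN}. All norms on the polynomials of degree at most
$2m$ on $\gamma_j$ are equivalent. Since $m_{j\mu}\le m-1$, the trace theorem
gives
\[
 \|q_{j\mu}\|_{L_2(\gamma_j)}\le
 \|B_{j\mu}w-q_{j\mu}\|_{L_2(\gamma_j)}+c\|w\|_{W^m(\Pi')}.
\]
The general case follows by the triangle inequality.
\end{proof}

\subsection{A fact from linear algebra}

\begin{lemma}\label{lAlg}
Let $\Lambda=\{A,B\}:X\to Y\times Z$ be a linear map of vector spaces with
finite-dimensional kernel. Suppose that its restriction $L$ to a subspace $E$
has finite-dimensional cokernel, and let $Q:\ker B\to Y$ be the restriction of
$A$. Then
\[
 \ind Q=\ind L+\dim X/E+\dim Z/B(X),
\]
and all terms are finite.
\end{lemma}

\begin{proof}
We have $\ker Q=\ker\Lambda$ and two exact sequences
\begin{gather*}
 0\to\ker L\to\ker\Lambda\to X/E\xrightarrow{\ \Lambda\ }
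 \coker L\to\coker\Lambda\to0,\\
 0\to\coker Q\to\coker\Lambda\to Z/B(X)\to0.
\end{gather*}
The maps in the second are induced by $f\mapsto(f,0)$ and $(f,h)\mapsto h$.
By the hypotheses and exactness, all these spaces are finite-dimensional. The
first sequence gives $\ind\Lambda=\ind L+\dim X/E$, and the second gives
$\ind Q=\ind\Lambda+\dim Z/B(X)$.
\end{proof}

\end{document}
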